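\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the Product Breadth of Finite Commutative Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the largest product breadth (small Davenport constant) of a commutative monoid that has at most $N$ elements and satisfies $x^{k+1}=x^k$. For $N>k$ it is $\Theta(k\log_{k+1}N)$, which closes a gap left by Lee and Santha. Products of capped counters are optimal up to a factor that tends to $1$ as $k$ grows, uniformly in $N$. We deduce the worst-case quantum query complexity of multiplication in these monoids, and a logarithmic bound on the Davenport constant of an arbitrary finite commutative monoid of given index and period.
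\end{abstract}

\section{Introduction}

A long product in a finite commutative monoid always has a short sub-product with the same value. For abelian groups, the length needed is measured by the Davenport constant, a central parameter of zero-sum theory and of the theory of non-unique factorization~\cite{GHK06}. Van Emde Boas and Kruyswijk~\cite{EK69} bounded it by the exponent of the group times the logarithm of its order. Their bound is an ingredient in the proof that there are infinitely many Carmichael numbers~\cite{AGP94}.

In a group, a factor can be dropped only as part of a collection of factors that cancel. A monoid offers a second mechanism, in which the other factors \emph{absorb} it. Consider the divisors of $12$ under the operation $x\cdot y=\gcd(xy,12)$. In
\[
2\cdot\underline{3}\cdot 6=2\cdot 6=12
\]
the underlined factor is absorbed, whereas nothing can be dropped from
\[
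2\cdot 2\cdot 3=12.
\]
This monoid is the direct product of two \emph{capped counters}, one counting the $2$'s up to two and one counting the $3$'s up to one. It satisfies $x^3=x^2$. Monoids that satisfy $x^{k+1}=x^k$ for some $k$ are called \emph{aperiodic}, and the least such $k$ is their \emph{index}. In these monoids absorption is the only mechanism.

The Davenport constant was extended to commutative semigroups in~\cite{GHK06,WG08}. Multiplicative semigroups of rings were treated in~\cite{Wan15,Den17}, and general bounds in terms of chains of principal ideals were given in~\cite{Wan17}. Recently, Lee and Santha~\cite{LS26} showed that the same parameter, which they call the \emph{product breadth} $\beta(M)$, determines the quantum query complexity of computing a product in a commutative aperiodic monoid $M$. They also bounded it in terms of the size $N$ and the index $k$ of $M$. They proved $\beta(M)\leq\log_2N$ for $k=1$ and $\beta(M)\leq5\log_2N$ for $k=2$. For general $k$ they used the sunflower bound of~\cite{BCW21} to obtain
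\[
\beta(M)=O\bigl(k\log(N+1)\log\log(N+2)\bigr).
\]
Their near-matching examples are products of capped counters, whose breadth is of order $k\log_{k+1}N$. This leaves a gap of order $\log(k+1)\log\log N$. Even the sunflower conjecture, used in place of~\cite{BCW21}, would remove only the second of these two factors.

We close the gap, and show that capped counters give the correct order. Our main result is that every commutative aperiodic monoid of index at most $k$, $k\geq2$, satisfies
\[
\abs{M}\geq\bigl(2-k^{-1/(k-1)}\bigr)^{\beta(M)}.
\]
This determines the largest possible breadth up to an absolute constant factor. We further determine it up to a factor of $1+o(1)$ as $k\to\infty$. The proofs do not use sunflowers. Instead, we classify the elements of $M$ by the factors they absorb, and bound the size of each class from below. Table~\ref{tab:summary} lists the resulting bounds.

Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:aper} proves the main inequality and derives the order of the breadth and of the quantum query complexity. Large index is the subject of Section~\ref{sec:large}, and monoids containing non-trivial groups are the subject of Section~\ref{sec:groups}. Section~\ref{sec:conc} describes what remains open.

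\begin{table}[t]
\centering
\caption{Bounds on the breadth of commutative monoids with at most $N$ elements, $N>k$. In the first four rows, the bound is on the largest breadth under the given identity. The function $G(k,N)$ is the breadth of the best product of capped counters, and is given in Lemma~\ref{lem:G}.}
\label{tab:summary}
\smallskip
\begin{tabular}{llll}
\toprule
Identity & Known from~\cite{LS26} & This work & Location\\
\midrule
$x^2=x$ & $\floor{\log_2N}$ & & \\
$x^3=x^2$ & $\leq5\log_2N$ & $\leq1.71\log_2N$ & Corollary~\ref{cor:upper}\\
$x^{k+1}=x^k$ & $O(k\log N\log\log N)$ & $\Theta(k\log_{k+1}N)$ & Corollary~\ref{cor:order}\\
$x^{k+1}=x^k$, $k\to\infty$ & & $(1+o(1))G(k,N)$ & Theorem~\ref{th:large}\\
\midrule
$x^{k+r}=x^k$ & & $\leq\frac32k\log_{k+1}N+r\ln N$ & Theorem~\ref{th:groups}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
\label{sec:pre}

All monoids below are finite and commutative, and are written multiplicatively. We write $[n]=\{1,\dots,n\}$. For elements $x,y$ of a monoid $M$, we say that $x$ \emph{divides} $y$ if $y=xz$ for some $z\in M$. We say that $x$ \emph{absorbs} $y$ if $xy=x$.

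If $a^{k+1}=a^k$ for some $k\geq1$, the least such $k$ is the \emph{index} of $a$. The monoid is \emph{aperiodic} if each of its elements has an index, and the largest of these is the index of the monoid.

Given a sequence $a_1,\dots,a_n$ of elements of $M$, a set $S\subseteq[n]$, and a vector $v=(v_1,\dots,v_n)$ of non-negative integers, we put
\[
\pi(S)=\prod_{i\in S}a_i,\qquad a^v=\prod_{i=1}^na_i^{v_i}.
\]
An empty product equals $1$. For two vectors, $u\leq v$ means that $u_i\leq v_i$ for all $i$.

\begin{definition}
The sequence $a_1,\dots,a_n$ is \emph{irreducible} if $\pi(S)\neq\pi([n])$ for every proper subset $S$ of $[n]$. The \emph{breadth} $\beta(M)$ is the largest length of an irreducible sequence in $M$.
\end{definition}

A shortest subsequence with the same product as a given sequence is irreducible. Hence, $\beta(M)$ is also the least $b$ such that every sequence has a subsequence of length at most $b$ with the same product. This is the definition of the small Davenport constant in~\cite{GHK06}, and of the product breadth in~\cite{LS26}.

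The $n+1$ prefixes of an irreducible sequence have distinct products, since otherwise the terms between two equal prefixes could be deleted. Thus,
\begin{equation}
\label{eq:trivial}
\beta(M)\leq\abs{M}-1.
\end{equation}

\begin{example}
\label{ex:12}
Let $M=\{1,2,3,4,6,12\}$ with $x\cdot y=\gcd(xy,12)$. The elements $2$ and $6$ have index $2$, and all others have index $1$. The sequence $2,2,3$ is irreducible, and the sequence $2,3,6$ is not.
\end{example}

The quantity we study is
\[
B(k,N)=\max\bigl\{\beta(M)\ :\ \abs{M}\leq N,\ \text{and $x^{k+1}=x^k$ for all $x\in M$}\bigr\},
\]
where $k$ and $N$ are positive integers.

We also consider the following computational problem. The multiplication table of $M$ is known, and the input is $x_1,\dots,x_n\in M$. A query reveals one $x_i$, and the required output is $x_1\cdots x_n$. Let $Q(M,n)$ be the quantum query complexity of this problem with error probability at most $1/3$. Its relation to the breadth is the following.

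\begin{theorem}[{\cite[Result 1]{LS26}}]
\label{th:LS}
For every non-trivial finite commutative aperiodic monoid $M$,
\[
Q(M,n)=\Theta\Bigl(\min\bigl\{n,\sqrt{n\beta(M)}\bigr\}\Bigr),
\]
where the implied constants are absolute.
\end{theorem}

\section{Aperiodic Monoids}
\label{sec:aper}

In this section we find the order of $B(k,N)$. We first partition the monoid into classes and show that each class is large. We then sum over the classes, and finally compare the outcome with a construction.

In Sections~\ref{sec:classes} and~\ref{sec:upper}, $M$ is aperiodic, $a_1,\dots,a_n$ is an irreducible sequence in $M$, and $k_i$ is the index of $a_i$.

\subsection{Absorption Classes}
\label{sec:classes}

\begin{definition}
The \emph{absorption set} of $x\in M$ is
\[
Z(x)=\{i\in[n]\ :\ xa_i=x\}.
\]
For $Z\subseteq[n]$, the \emph{class} $M_Z$ consists of all $x\in M$ with $Z(x)=Z$.
\end{definition}

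Some classes may be empty. The classes are disjoint and cover $M$.

\begin{example}
In Example~\ref{ex:12}, take $(a_1,a_2,a_3)=(2,2,3)$. The non-empty classes are
\[
M_\emptyset=\{1,2\},\qquad M_{\{1,2\}}=\{4\},\qquad M_{\{3\}}=\{3,6\},\qquad M_{\{1,2,3\}}=\{12\}.
\]
\end{example}

We need three simple properties of absorption sets. The third is the observation with which Lee and Santha~\cite{LS26} handle the case of index $1$.

\begin{lemma}
\label{lem:absorb}
Let $x,y\in M$, $i\in[n]$, and $S\subseteq[n]$.
\begin{enumerate}
\item If $x$ divides $y$, then $Z(x)\subseteq Z(y)$.
\item If $a_i^{k_i}$ divides $y$, then $i\in Z(y)$.
\item $Z(\pi(S))\subseteq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $y=xz$ and $xa_i=x$, then $ya_i=xa_iz=y$, which is the first claim. The second follows from the first, because $a_i^{k_i}$ absorbs $a_i$. For the third, suppose that $i\in Z(\pi(S))$ and $i\notin S$. Then $\pi(S)$ divides $\pi([n]\setminus\{i\})$, so the latter absorbs $a_i$ as well. This gives $\pi([n]\setminus\{i\})=\pi([n])$, contrary to irreducibility.
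\end{proof}

By the third property, a sub-product that absorbs many terms reveals many of its own factors. The next lemma deals with the factors that are not absorbed, and shows that they force the class of the sub-product to be large. The proof chooses an extremal way of writing the sub-product. It is a form of the classical argument that the standard monomials for a local order are closed under taking divisors (see~\cite[Chapter 4]{CLO05}).

\begin{lemma}
\label{lem:box}
Let $S\subseteq[n]$, let $Z=Z(\pi(S))$, and let $w_1,\dots,w_n$ be positive reals. Then there is an integer vector $v$, with $0\leq v_i\leq k_i-1$ for all $i$, such that
\[
\sum_{i=1}^nw_iv_i\geq\sum_{i\in S\setminus Z}w_i
\qquad\text{and}\qquad
\abs{M_Z}\geq\prod_{i=1}^n(v_i+1).
\]
\end{lemma}

\begin{proof}
Put $s=\pi(S)$ and $e=\prod_{i\in Z}a_i^{k_i}$. Both $s$ and $e$ absorb $a_i$ for every $i\in Z$. Therefore,
\[
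s=es=e\,\pi(S\setminus Z).
\]
Let $V$ be the set of all vectors $v$ of non-negative integers such that
\[
ea^v=s\qquad\text{and}\qquad v_i=0\ \text{ for all $i\in Z$.}
\]
We have just shown that $V$ contains the indicator vector of $S\setminus Z$. Every $v\in V$ satisfies $v_i\leq k_i-1$ for all $i$. Indeed, $v_i\geq k_i$ would give $i\in Z(s)=Z$ by Lemma~\ref{lem:absorb}, and then $v_i=0$. In particular, $V$ is finite.

Order integer vectors by their weight $\sum_iw_iv_i$, breaking ties lexicographically. This is a total order $\prec$, and it is preserved by adding the same vector to both sides. Let $v$ be the largest element of $V$. Its weight is at least that of the indicator vector of $S\setminus Z$, which is the first inequality.

For the second inequality, consider the elements $ea^u$ for all integer vectors $u$ with $0\leq u\leq v$. Each is divisible by $e$ and divides $s$. By Lemma~\ref{lem:absorb},
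\[
Z\subseteq Z(ea^u)\subseteq Z(s)=Z,
\]
so all of them lie in $M_Z$.

It remains to show that they are distinct. Suppose that $ea^u=ea^{u'}$, where $0\leq u,u'\leq v$ and $u\prec u'$. The vector $v'=v-u+u'$ is non-negative and vanishes on $Z$. Moreover,
\[
ea^{v'}=a^{v-u}\cdot ea^{u'}=a^{v-u}\cdot ea^u=s.
\]
Hence, $v'\in V$ and $v\prec v'$, contradicting the choice of $v$.
\end{proof}

\subsection{The Upper Bound}
\label{sec:upper}

Define
\[
\theta_1=0,\qquad\theta_k=k^{-1/(k-1)}\quad\text{for $k\geq2$.}
\]
The function $\ln(t+1)/t$ is decreasing for $t>0$, so $\theta_1<\theta_2<\dots<1$. In our main inequality, each term of the sequence contributes according to its own index.

\begin{theorem}
\label{th:main}
Let $a_1,\dots,a_n$ be an irreducible sequence in a finite commutative aperiodic monoid $M$, and let $k_i$ be the index of $a_i$. Then
\[
\abs{M}\geq\prod_{i=1}^n(2-\theta_{k_i}).
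\]
\end{theorem}

\begin{proof}
Write $t_i=\theta_{k_i}$. Set $w_i=\ln k_i/(k_i-1)=-\ln t_i$ when $k_i\geq2$, and $w_i=1$ when $k_i=1$. We have
\begin{equation}
\label{eq:concave}
j+1\geq\exp(w_ij)\qquad\text{for $0\leq j\leq k_i-1$,}
\end{equation}
since equality holds at both ends of this range and the right-hand side is convex.

Let $S\subseteq[n]$ and $Z=Z(\pi(S))$. If $i\in S$ and $k_i=1$, then $i\in Z$ by Lemma~\ref{lem:absorb}. Thus, $k_i\geq2$ for every $i\in S\setminus Z$. The vector $v$ of Lemma~\ref{lem:box}, together with~\eqref{eq:concave}, gives
\[
\abs{M_Z}\geq\prod_{i=1}^n(v_i+1)\geq\exp\Bigl(\sum_{i\in S\setminus Z}w_i\Bigr)=\prod_{i\in S\setminus Z}t_i^{-1}.
\]
After rearranging and multiplying by $\prod_{i\notin S}(1-t_i)$, this becomes
\begin{equation}
\label{eq:perS}
\prod_{i\notin S}(1-t_i)\leq\abs{M_Z}\prod_{i\in S\setminus Z}t_i\prod_{i\notin S}(1-t_i).
\end{equation}

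We now sum~\eqref{eq:perS} over all $S\subseteq[n]$. The left-hand sides add up to $\prod_i(2-t_i)$. On the right, we group the sets $S$ by the value $Z$ of $Z(\pi(S))$. By Lemma~\ref{lem:absorb}, every set in the group of $Z$ contains $Z$. All terms are non-negative, so
\begin{align*}
\prod_{i=1}^n(2-t_i)
&\leq\sum_{Z\subseteq[n]}\abs{M_Z}\sum_{Z\subseteq S\subseteq[n]}\ \prod_{i\in S\setminus Z}t_i\prod_{i\notin S}(1-t_i)\\
&=\sum_{Z\subseteq[n]}\abs{M_Z}\prod_{i\notin Z}\bigl(t_i+(1-t_i)\bigr)
=\abs{M}.\qedhere
\end{align*}
\end{proof}

For $k=1$, Theorem~\ref{th:main} recovers the bound $B(1,N)\leq\log_2N$ of~\cite{LS26}. For larger $k$ it gives the following.

\begin{corollary}
\label{cor:upper}
For all $k\geq2$ and $N\geq1$,
\[
B(k,N)\leq\frac{\ln N}{\ln(2-\theta_k)}\leq\min\Bigl\{\frac32,\ \Bigl(1-\frac{\ln k}{k-1}\Bigr)^{-1}\Bigr\}\cdot k\log_{k+1}N.
\]
In particular, $B(2,N)\leq\log_{3/2}N\leq1.71\log_2N$.
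\end{corollary}

\begin{proof}
The first inequality follows from Theorem~\ref{th:main}, since $\theta_{k_i}\leq\theta_k$ for all $i$.

For the second, let $f(x)=\ln(2-\exp(-x))$. Then $f(0)=0$ and $f'(0)=1$. For $x\geq0$ we have $f''(x)=-y/(y-1)^2\geq-2$, where $y=2\exp(x)\geq2$. Hence, $f(x)\geq x(1-x)$. Take $x=\ln k/(k-1)$, which satisfies $\ln(k+1)/k\leq x<1$. We obtain
\[
\ln(2-\theta_k)=f(x)\geq\frac{\ln(k+1)}{k}\Bigl(1-\frac{\ln k}{k-1}\Bigr),
\]
which proves the bound with the second term of the minimum.

For $k\geq7$ we have $x\leq(\ln7)/6<1/3$, so that term is below $3/2$. For $2\leq k\leq6$, the bound with $3/2$ is equivalent to $2-\theta_k\geq(k+1)^{2/(3k)}$. This is confirmed by the following values, rounded to three decimal places:
\[
\begin{array}{c|ccccc}
k&2&3&4&5&6\\\hline
2-\theta_k&1.500&1.423&1.370&1.331&1.301\\
(k+1)^{2/(3k)}&1.442&1.361&1.308&1.270&1.241
\end{array}
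\]
\end{proof}

\subsection{Capped Counters}

The lower bound comes from the examples used in~\cite{LS26}. We allow the caps to differ, since Section~\ref{sec:large} requires the best choice for every $N$.

\begin{construction}
\label{con:counters}
For non-negative integers $v_1,\dots,v_m$, let
\[
C(v_1,\dots,v_m)=\{0,\dots,v_1\}\times\dots\times\{0,\dots,v_m\}.
\]
The product of $x$ and $y$ is the vector whose $i$-th entry is $\min\{x_i+y_i,v_i\}$.
\end{construction}

This monoid has $\prod_i(v_i+1)$ elements, and it satisfies $x^{k+1}=x^k$ whenever all $v_i\leq k$. The sequence containing $v_i$ copies of the $i$-th unit vector, for each $i$, is irreducible, because deleting terms lowers some entry of the product. We therefore define
\[
G(k,N)=\max\Bigl\{\sum_{i=1}^mv_i\ :\ m\geq1,\ v_1,\dots,v_m\in\{0,\dots,k\},\ \prod_{i=1}^m(v_i+1)\leq N\Bigr\},
\]
and conclude that
\begin{equation}
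\label{eq:lower}
B(k,N)\geq G(k,N).
\end{equation}

\begin{lemma}
\label{lem:G}
Let $d=\floor{\log_{k+1}N}$. Then
\[
G(k,N)=kd+\Bigl\lfloor\frac{N}{(k+1)^d}\Bigr\rfloor-1.
\]
\end{lemma}

\begin{proof}
The stated value is attained by $d$ entries equal to $k$ and one entry equal to $\floor{N/(k+1)^d}-1$, which lies between $0$ and $k-1$.

Conversely, suppose that $0<v_i\leq v_j<k$ for some $i\neq j$. Replacing $(v_i,v_j)$ by $(v_i-1,v_j+1)$ keeps the sum and strictly decreases the product. Hence, the maximum is attained by a list with $d'$ entries equal to $k$, one entry $c$ with $0\leq c<k$, and otherwise zeros. The constraint reads $(k+1)^{d'}(c+1)\leq N$, so $d'\leq d$. If $d'<d$, the sum is less than $kd$. If $d'=d$, then $c\leq\floor{N/(k+1)^d}-1$.
\end{proof}

For $N\leq k$, Lemma~\ref{lem:G}, \eqref{eq:trivial} and~\eqref{eq:lower} give $B(k,N)=G(k,N)=N-1$. In the remaining range, the upper and lower bounds are of the same order.

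\begin{corollary}
\label{cor:order}
For all $k\geq1$ and $N>k$,
\[
\frac12\,k\log_{k+1}N\leq B(k,N)\leq\frac32\,k\log_{k+1}N.
\]
Consequently, the largest value of $Q(M,n)$, over commutative aperiodic monoids of index at most $k$ with at most $N$ elements, is
\[
\Theta\Bigl(\min\bigl\{n,\sqrt{nk\log_{k+1}N}\bigr\}\Bigr),
\]
with absolute implied constants.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{th:main} for $k=1$, and Corollary~\ref{cor:upper} for $k\geq2$. The lower bound follows from~\eqref{eq:lower} and Lemma~\ref{lem:G}, since $\floor{y}\geq y/2$ for $y\geq1$. The last claim then follows from Theorem~\ref{th:LS}.
\end{proof}

\section{Aperiodic Monoids of Large Index}
\label{sec:large}

Corollary~\ref{cor:upper} and Lemma~\ref{lem:G} agree asymptotically when both $k$ and $\log_{k+1}N$ tend to infinity. They need not agree when $N$ is a bounded power of $k$. For example, if $N$ is about $k^{3/2}$, the upper bound is about $3k/2$ and the lower bound is about $k$. We show that the lower bound is asymptotically correct for every $N$.

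The argument takes a random subsequence that contains almost all of the terms. The next lemma shows that its product absorbs few of them.

\begin{lemma}
\label{lem:random}
Let $a_1,\dots,a_n$ be an irreducible sequence in an aperiodic monoid $M$, and let $\delta>0$. Let $S$ contain each element of $[n]$ independently with probability $\exp(-\delta)$. Then
\[
\E\,\abs{Z(\pi(S))}\leq\frac{\ln\abs{M}}{\delta}.
\]
\end{lemma}

\begin{proof}
The random set $Z(\pi(S))$ is determined by an element of $M$, so it takes at most $\abs{M}$ values. By Lemma~\ref{lem:absorb}, each value $Z$ satisfies
\[
\Pr[Z(\pi(S))=Z]\leq\Pr[Z\subseteq S]=\exp(-\delta\abs{Z}).
\]
It follows that $\E\exp(\delta\abs{Z(\pi(S))})\leq\abs{M}$. Jensen's inequality now gives the claim.
\end{proof}

\begin{theorem}
\label{th:large}
For all positive integers $k$ and $N$,
\[
G(k,N)\leq B(k,N)\leq\exp\Biggl(\sqrt{\frac{8\ln(k+1)}{k}}\Biggr)\,G(k,N).
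\]
In particular, $B(k,N)=(1+o(1))G(k,N)$ as $k\to\infty$, uniformly in $N$.
\end{theorem}

\begin{proof}
The lower bound is~\eqref{eq:lower}, and we have seen that $B(k,N)=G(k,N)$ for $N\leq k$. Assume $N>k$, and put
\[
G=G(k,N),\qquad d=\floor{\log_{k+1}N}\geq1,\qquad\delta=\sqrt{\frac{2\ln(k+1)}{k}}.
\]
By Lemma~\ref{lem:G} we have $G\geq kd$, so
\begin{equation}
\label{eq:logN}
\ln N<(d+1)\ln(k+1)\leq2d\ln(k+1)\leq\delta^2G.
\end{equation}

Let $a_1,\dots,a_n$ be an irreducible sequence in a monoid of index at most $k$ with at most $N$ elements. For any $S\subseteq[n]$, apply Lemma~\ref{lem:box} with all weights equal to $1$. The resulting vector has entries at most $k$ and satisfies $\prod_i(v_i+1)\leq N$. By the definition of $G$, and since $Z(\pi(S))\subseteq S$,
\[
\abs{S}-\abs{Z(\pi(S))}\leq\sum_{i=1}^nv_i\leq G.
\]
Take $S$ at random as in Lemma~\ref{lem:random}. Taking expectations and using~\eqref{eq:logN},
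\[
n\exp(-\delta)\leq G+\frac{\ln N}{\delta}\leq(1+\delta)G\leq\exp(\delta)\,G.
\]
Thus, $n\leq\exp(2\delta)G$, which is the required bound.
\end{proof}

\section{Monoids with Non-Trivial Subgroups}
\label{sec:groups}

Every finite monoid satisfies $x^{k+r}=x^k$ for some positive integers $k$ and $r$. The case $r=1$ was treated above, and we now extend the logarithmic bound to all $r$. For the group part we use the theorem of van Emde Boas and Kruyswijk.

\begin{theorem}[\cite{EK69}; see also {\cite[Theorem 1.1]{AGP94}}]
\label{th:EK}
Let $\Gamma$ be a finite abelian group of exponent $m$. Let $D(\Gamma)$ be the least $\ell$ such that every sequence of $\ell$ elements of $\Gamma$ has a non-empty subsequence with product $1$. Then
\[
D(\Gamma)\leq m\Bigl(1+\ln\frac{\abs{\Gamma}}{m}\Bigr).
\]
\end{theorem}

Since $\ln m\geq1-1/m$, it follows that $D(\Gamma)-1\leq m\ln\abs{\Gamma}$.

We separate the two mechanisms by means of the Sch\"utzenberger group of the product. This reduction is due to Wang~\cite{Wan17}, who bounds the other part by the length of a chain of principal ideals. Such a chain can be much longer than the breadth, and we use the results of Section~\ref{sec:aper} in its place.

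\begin{theorem}
\label{th:groups}
Let $M$ be a finite commutative monoid satisfying $x^{k+r}=x^k$, where $k,r\geq1$. Then
\[
\beta(M)\leq\frac32\,k\log_{k+1}\abs{M}+r\ln\abs{M}.
\]
\end{theorem}

\begin{proof}
Write $x\sim y$ if $x$ and $y$ divide each other. This is a congruence on $M$. Since $x^k$ divides $x^{k+1}$, which divides $x^{k+r}=x^k$, the quotient $\overline{M}=M/{\sim}$ satisfies $x^{k+1}=x^k$.

Let $a_1,\dots,a_n$ be irreducible in $M$. Choose a minimal set $S\subseteq[n]$ with $\pi(S)\sim\pi([n])$. The terms indexed by $S$ form an irreducible sequence in $\overline{M}$. By Theorem~\ref{th:main} and Corollary~\ref{cor:upper},
\begin{equation}
\label{eq:S}
\abs{S}\leq\frac32\,k\log_{k+1}\abs{M}.
\end{equation}

Put $s=\pi(S)$, let $H$ be the $\sim$-class of $s$, and let $T=\{a\in M:sa\sim s\}$. The set $T$ is a submonoid. It contains $a_i$ for every $i\notin S$, because $sa_i$ divides $\pi([n])$, which divides $s$.

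For $a\in T$, multiplication by $a$ maps $H$ into $H$. There is some $c\in M$ with $sac=s$, and every $h\in H$ is a multiple of $s$, so $hac=h$. Hence, multiplication by $a$ is a permutation of $H$. These permutations form a finite abelian group $\Gamma$. Each of them is determined by the image of $s$, so $\abs{\Gamma}\leq\abs{H}\leq\abs{M}$. The identity $a^{k+r}=a^k$ shows that the exponent of $\Gamma$ divides $r$.

Suppose that $n-\abs{S}\geq D(\Gamma)$. Then there is a non-empty set $I\subseteq[n]\setminus S$ such that multiplication by $\pi(I)$ fixes every element of $H$. The element $\pi([n]\setminus I)$ is the product of $s$ and an element of $T$, so it lies in $H$. Therefore,
\[
\pi([n])=\pi([n]\setminus I)\,\pi(I)=\pi([n]\setminus I),
\]
contrary to irreducibility. By Theorem~\ref{th:EK}, we conclude that
\[
n-\abs{S}\leq D(\Gamma)-1\leq r\ln\abs{M}.
\]
Adding this to~\eqref{eq:S} completes the proof.
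\end{proof}

\section{Conclusion}
\label{sec:conc}

We showed that the largest breadth of a commutative aperiodic monoid of index at most $k$ with at most $N$ elements is $\Theta(k\log_{k+1}N)$ for $N>k$. We also showed that products of capped counters are asymptotically optimal as $k$ grows, for all $N$. With the characterization of Lee and Santha, this settles the worst-case quantum query complexity of multiplication in these monoids up to a constant factor.

We have not determined the exact leading constant for a fixed $k\geq2$. For $k=2$, our bounds place $B(2,N)$ between $2\floor{\log_3N}$ and $\log_{3/2}N$, that is, between roughly $1.26\log_2N$ and $1.71\log_2N$. We know of no monoid that does better than Construction~\ref{con:counters}. It is therefore natural to ask whether every commutative aperiodic monoid of index at most $k$ satisfies $\abs{M}\geq(k+1)^{\beta(M)/k}$, and, more strongly, whether $B(k,N)=G(k,N)$ for all $k$ and $N$.

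\end{document}
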